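\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Rank}{\textnormal{Rank}}
\newcommand{\PairRank}{\textnormal{PairRank}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\let\leq=\leqslant
\let\geq=\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Rank bounds for block-transitive designs]{A short proof of the rank bounds for block-transitive point-imprimitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amarra, Devillers and Praeger proved that the Delandtsheer--Doyen parameters of a block-transitive, point-imprimitive $2$-design bound the ranks of the groups induced on a class and on the set of classes. We give a short proof. The first bound is an instance of the pigeonhole principle, and the second comes from rounding up one strict inequality between integers. No divisibility argument is needed, and so the proof also applies to certain coverings for which the divisibility used in the original proof fails.
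\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{$2$-$(v,k,\lambda)$ design} $\D=(\PP,\B)$ consists of a set $\PP$ of $v$ \emph{points} and a set $\B$ of $k$-subsets of $\PP$, called \emph{blocks}, such that every pair of points is contained in exactly $\lambda\geq1$ blocks. Throughout, a \emph{pair} is an unordered pair of distinct objects, and $b=|\B|$. We consider a group $G$ of permutations of $\PP$ which preserves $\B$ and is transitive on it. By Block's Lemma \cite{Block}, such a group is transitive on $\PP$ whenever $k<v$. In the degenerate case $k=v$ we take point-transitivity as a hypothesis, since the ranks discussed below are defined for transitive groups.

Higman and McLaughlin \cite{HM} showed that, for $\lambda=1$, transitivity on incident point-block pairs forces $G$ to be primitive on points. Block-transitivity alone does not, but Delandtsheer and Doyen found that imprimitivity severely limits the parameters. Given a $G$-invariant partition of $\PP$, call a pair of points \emph{inner} if it is contained in a class, and \emph{outer} otherwise. All blocks contain equally many inner pairs.

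\begin{theorem}[Delandtsheer and Doyen \cite{DD}]\label{thm:DD}
Let $\D$ be a $2$-$(v,k,\lambda)$ design, and let $G\leq\Aut(\D)$ be block-transitive and preserve a partition $\C$ of the points into $d\geq2$ classes of size $c\geq2$. Let $n$ be the number of inner pairs in a block. Then $n\geq1$, and there is a positive integer $m$ with
\[
\binom{k}{2}=mc+n=nd+m.
\]
\end{theorem}

The integers $m$ and $n$ are known as the \emph{Delandtsheer--Doyen parameters}. Our argument does not depend on Theorem~\ref{thm:DD}: we simply regard
\begin{equation}\label{eq:m}
m=\binom{k}{2}-nd
\end{equation}
as the definition of $m$.

For a transitive permutation group $X$ on $\Omega$, write $\Rank(X)$ for the number of its orbits on $\Omega\times\Omega$, and $\PairRank(X)$ for the number of its orbits on pairs from $\Omega$. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Amarra, Devillers and Praeger {\cite[Theorem 1.2]{ADP}}]\label{thm:main}
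With the notation of Theorem~$\ref{thm:DD}$, let $H$ be the group induced on a class $C\in\C$ by its setwise stabiliser in $G$, and let $K$ be the group induced by $G$ on $\C$. Then
\[
\frac{\Rank(H)-1}{2}\leq\PairRank(H)\leq n
\quad\text{and}\quad
\frac{\Rank(K)-1}{2}\leq\PairRank(K)\leq m.
\]
\end{theorem}

The only earlier proof of the full statement that we know is the one in \cite[Section 3]{ADP}. Part of it, as noted there, goes back to O'Keefe, Penttila and Praeger \cite[Lemmas 2.1 and 2.3]{OPP}, and related restrictions on $H$ and $K$ for $\lambda=1$ are developed in \cite{DNP,BDLNPZ}. That proof embeds $G$ in $H\wr K$, derives a formula for $b$ from Theorem~\ref{thm:DD}, and makes an exact count for the orbitals of each of $H$ and $K$, treating self-paired orbitals separately. The bound for $K$ then rests on divisibility: each $K$-orbit on pairs of classes accounts for a multiple of $c$ among the $mc$ outer pairs in a block.

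We read $m$ differently. By \eqref{eq:m}, it is the \emph{surplus} of outer pairs in a block over $(d-1)n$. A point has $c$ partners in each other class, but only $c-1$ in its own, and this forces each $K$-orbit on pairs of classes to contribute at least $1$ to the surplus. The bound for $H$ needs no double counting at all. The one double count that we use is standard (see \cite{DD} and \cite[Proposition 1.3]{CP}), and we apply it to the same sets of outer pairs as in \cite{ADP}. The new step is to replace the divisibility argument by the surplus inequality.

Section~\ref{sec:perm} records two elementary facts, and Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:extreme}, which is not needed for Theorem~\ref{thm:main}, treats the cases of equality and an extension to coverings. Designs attaining the bounds are given in \cite[Sections 4 and 5]{ADP}, and we do not revisit those constructions.

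\section{Permutation group concepts}\label{sec:perm}

Let $X$ be a transitive permutation group on a finite set $\Omega$, and choose a representative $\{\alpha,\beta\}$ from each of its orbits on pairs. The diagonal is one orbit on $\Omega\times\Omega$, and every other orbit contains $(\alpha,\beta)$ or $(\beta,\alpha)$ for one of these representatives. Thus
\begin{equation}\label{eq:rank}
\Rank(X)\leq 2\,\PairRank(X)+1.
\end{equation}

If $E$ is an $X$-orbit on pairs then, by transitivity, every element of $\Omega$ lies in the same number of members of $E$. We call this positive integer the \emph{valency} of $E$. The valencies of all the orbits add up to $|\Omega|-1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both $H$ and $K$ are transitive, so by \eqref{eq:rank} it suffices to bound the two pair-ranks. Fix a block $B$.

\medskip\noindent\emph{The group $H$.}
Every pair from $C$ lies in a block, so some element of $G$ maps it to one of the $n$ inner pairs in $B$. If two pairs from $C$ can be mapped to the same pair, then some $g\in G$ maps one to the other. This $g$ sends a point of $C$ into $C$, so it fixes $C$ setwise, and the two pairs lie in the same $H$-orbit. Hence $\PairRank(H)\leq n$.

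\medskip\noindent\emph{The group $K$.}
Let $E_1,\dots,E_s$ be the $K$-orbits on pairs of classes, with valencies $u_1,\dots,u_s$, so that $u_1+\dots+u_s=d-1$. Let $S_0$ be the set of inner pairs and, for $i\geq1$, let $S_i$ be the set of outer pairs whose two classes form a member of $E_i$. Each $S_i$ is $G$-invariant, so all blocks contain the same number $n_i$ of its members, with $n_0=n$. Counting incidences between blocks and members of $S_i$ gives
\begin{equation}\label{eq:count}
bn_i=\lambda|S_i|\qquad(0\leq i\leq s).
\end{equation}
Let $i\geq1$. Each point lies in $cu_i$ members of $S_i$ and in $c-1$ members of $S_0$, so $|S_i|>u_i|S_0|$. By \eqref{eq:count} we have $n_i>u_in$, and as both sides are integers, $n_i\geq u_in+1$. Adding up the pairs in $B$,
\[
\binom{k}{2}=n+\sum_{i=1}^s n_i\;\geq\; n+(d-1)n+s=nd+s.
\]
By \eqref{eq:m}, this says that $\PairRank(K)=s\leq m$. \qed

\section{Extreme cases and coverings}\label{sec:extreme}

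We keep the notation of Section~\ref{sec:proof}, and first compute the contribution of each orbit to the surplus. Note that $n\geq\PairRank(H)\geq1$. For $i\geq1$, equation \eqref{eq:count} gives $n_i/n=cu_i/(c-1)$, so the positive integer $m_i=n_i-u_in$ satisfies
\begin{equation}\label{eq:surplus}
m_i=\frac{nu_i}{c-1},\qquad n_i=cm_i,\qquad m_1+\dots+m_s=m.
\end{equation}

\begin{remark}
By \eqref{eq:surplus}, $m$ is positive and a block contains exactly $mc$ outer pairs. Thus Theorem~\ref{thm:DD} comes out as a by-product of the proof.
\end{remark}

We also recover the finer information in \cite[Proposition 3.2]{ADP}, and with it the conditions for equality.

\begin{proposition}\label{prop:equality}
Assume the hypotheses of Theorem~$\ref{thm:main}$.
\begin{enumerate}[(a)]
\item For each valency $w$ of $H$, the number $nw/(c-1)$ is an integer. Moreover, $\PairRank(H)=n$ if and only if every valency of $H$ is $(c-1)/n$.
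\item For each valency $u$ of $K$, the number $nu/(c-1)=mu/(d-1)$ is an integer. Moreover, $\PairRank(K)=m$ if and only if every valency of $K$ is $(d-1)/m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $F$ be an $H$-orbit on pairs, of valency $w$, and let $S$ be the $G$-orbit containing it. As seen in Section~\ref{sec:proof}, the members of $S$ inside $C$ are precisely those of $F$. So each point lies in $w$ members of $S$, and the count \eqref{eq:count}, applied to $S$ and $S_0$, shows that $B$ contains $nw/(c-1)$ of them. As $F$ varies, these positive integers add up to $n$. There are $n$ of them exactly when all are equal to $1$.

(b) Summing the first equation of \eqref{eq:surplus} gives $n/(c-1)=m/(d-1)$, so $m_i=mu_i/(d-1)$. The $m_i$ are $s$ positive integers with sum $m$, and so $s=m$ exactly when all are equal to $1$.
\end{proof}

Since the proof of Theorem~\ref{thm:main} needs only an inequality, the design condition can be relaxed.

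\begin{proposition}\label{prop:cover}
Let $G$ be a transitive permutation group on a finite set $\PP$, preserving a partition into $d\geq2$ classes of size $c\geq2$, and let $\B$ be a $G$-orbit of $k$-subsets of $\PP$. Define $H$, $K$ and $n$ as before. Suppose that, for some $\lambda\geq1$, each inner pair lies in at least one and at most $\lambda$ members of $\B$, and each outer pair lies in at least $\lambda$ members of $\B$. Then
\[
\PairRank(H)\leq n\quad\text{and}\quad\PairRank(K)\leq\binom{k}{2}-nd.
\]
\end{proposition}

\begin{proof}
The argument for $H$ is unchanged. In the argument for $K$, replace \eqref{eq:count} by
$bn_i\geq\lambda|S_i|>\lambda u_i|S_0|\geq bu_in$ for $i\geq1$.
This gives $n_i\geq u_in+1$, and we add up as before.
\end{proof}

\begin{example}
Let $G=\mathbb{Z}_6$ act on itself by translation, with classes $\{0,2,4\}$ and $\{1,3,5\}$, and let $\B$ consist of the six translates of $\{0,1,3\}$. Pairs with difference $\pm1$ or $\pm2$ lie in one member of $\B$, and pairs with difference $3$, which are outer, lie in two. So Proposition~\ref{prop:cover} applies with $\lambda=1$. Here $H=\mathbb{Z}_3$, $K=\mathbb{Z}_2$ and $n=\binom{k}{2}-nd=1$, so both bounds are attained. Each member of $\B$ contains just two outer pairs, while $c=3$. Thus the surplus inequality remains valid, and sharp, in a case where divisibility by $c$ fails.
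\end{example}

\begin{thebibliography}{9}

\bibitem{ADP}
C. Amarra, A. Devillers and C. E. Praeger, Delandtsheer--Doyen parameters for block-transitive point-imprimitive $2$-designs, \emph{Des. Codes Cryptogr.} \textbf{90} (2022), 2205--2221. Numbering follows arXiv:2009.00282.

\bibitem{BDLNPZ}
A. Betten, A. Delandtsheer, M. Law, A. C. Niemeyer, C. E. Praeger and S. Zhou, Linear spaces with a line-transitive point-imprimitive automorphism group and Fang--Li parameter $\gcd(k,r)$ at most eight, arXiv:math/0701629.

\bibitem{Block}
R. E. Block, On the orbits of collineation groups, \emph{Math. Z.} \textbf{96} (1967), 33--49.

\bibitem{CP}
P. J. Cameron and C. E. Praeger, Block-transitive $t$-designs I: point-imprimitive designs, \emph{Discrete Math.} \textbf{118} (1993), 33--43.

\bibitem{DD}
A. Delandtsheer and J. Doyen, Most block-transitive $t$-designs are point-primitive, \emph{Geom. Dedicata} \textbf{29} (1989), 307--310.

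\bibitem{DNP}
A. Delandtsheer, A. C. Niemeyer and C. E. Praeger, Finite line-transitive linear spaces: parameters and normal point-partitions, \emph{Adv. Geom.} \textbf{3} (2003), 469--485.

\bibitem{HM}
D. G. Higman and J. E. McLaughlin, Geometric $ABA$-groups, \emph{Illinois J. Math.} \textbf{5} (1961), 382--397.

\bibitem{OPP}
C. M. O'Keefe, T. Penttila and C. E. Praeger, Block-transitive, point-imprimitive designs with $\lambda=1$, \emph{Discrete Math.} \textbf{115} (1993), 231--244.

\end{thebibliography}

\end{document}
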